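# The optimal sequence length for reconstructing phylogenies with insertions and deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without insertions and deletions (indels), a phylogeny on $n$ leaves with edge lengths below the Kesten–Stigum bound can be recovered from sequences of length $\Theta(\log n)$. With indels at a constant rate, the best known bound was $O(\log^\kappa n)$ for an unspecified large $\kappa$. We determine the optimal length when insertion and deletion rates are equal on each edge and edge lengths lie on a fixed grid. It is $\Theta(\log^2n)$ for balanced trees and $\Theta(H\log n)$ for trees of depth $H\le n^c$. The rates may be unknown and may vary between edges. The algorithm runs in polynomial time.

## 1. Introduction

### 1.1 The model

Let $T$ be a rooted binary tree with $n$ labelled leaves and depth $H$. The root carries a sequence of $k$ sites. A child sequence is produced from its parent as follows.

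- Each site is independently replaced by a block of $\nu\ge0$ sites, with an indicator $\sigma\le\nu$. If $\sigma=1$, the first site of the block inherits the parent site's letter.
- An independent number $\nu^0$ of sites is added at the left end.

All other sites, including those of the root, receive independent letters from a fixed law with mean $0$, variance $1$ and values in $[-A,A]$. Uniform signs are the main example. Only the leaf sequences are observed, without alignment.

The laws of $(\sigma,\nu)$ and $\nu^0$ are unknown and may depend on the edge $e$. Put $\theta_e=\mathbb E\sigma=e^{-\lambda(e)}$, and let $d$ be the path metric with edge lengths $\lambda(e)$. For constants $A,\Delta,\lambda_*$ we assume:

- **(A1)** $\mathbb E\nu=1$, $\mathbb Ee^{\nu/A}\le2$ and $\mathbb Ee^{\nu^0/A}\le2$.
- **(A2)** $\lambda(e)\in\Delta\mathbb Z$ and $0<\lambda(e)\le\lambda_*<\ln\sqrt2$.

This includes the CFN-Indel model of [GZ] with arbitrary $p_{\rm ins}(e)=p_{\rm del}(e)$. A flip with probability $p_{\rm sub}$ is a resampling with probability $2p_{\rm sub}$, so $\theta_e=(1-2p_{\rm sub})(1-p_{\rm del})$ and $\lambda(e)$ is the edge length used there. It also includes the TKF91 process [TKF] with equal insertion and deletion rates, started from $k$ sites.

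### 1.2 Previous results

Without indels, $k=\Theta(\log n)$ is optimal below the Kesten–Stigum bound $\ln\sqrt2$. This was proved by Mossel [Mo] for balanced trees and by Daskalakis, Mossel and Roch [DMR] in general; see also [MHR]. Above that bound, polynomial length is necessary [Mo].

With indels:

- Daskalakis and Roch [DR] proved that polynomial length suffices.
- Andoni, Braverman and Hassidim [ABH] obtained polylogarithmic length for indel probabilities $O(1/\log^2n)$.
- Ganesh and Zhang [GZ] obtained $k=O(\log^\kappa n)$, for a sufficiently large constant $\kappa$, with constant indel probabilities. They assume discretized edge lengths below the Kesten–Stigum bound and polylogarithmic depth.

The last result is the best I know of. The lower bound for balanced trees remained $\Omega(\log n)$. So the optimal exponent was open, as was the question of whether indels increase the order of the required length at all.

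### 1.3 New results

**Theorem 1.** There are a constant $C_0=C_0(A,\Delta,\lambda_*)$ and an algorithm with the following property. Assume (A1) and (A2), that $n$ is large, and that
$$k\ge C_0H\ln n.$$
Given $A,\Delta,\lambda_*,k$ and the leaf sequences, the algorithm outputs all distances between leaves, and hence the unrooted tree, with probability at least $1-1/n$. Its running time is polynomial in $n$ and $k$.

**Theorem 2.** Use on every edge one fixed law satisfying (A1), with $\operatorname{Var}\nu>0$ and $\mathbb P(\nu^0=0)>0$. There is $c_0>0$ such that the following holds. If $n=2^h$, $h\le H\le n^{c_0}$ and $k\le c_0H\ln n$, then every estimator has success probability $o(1)$ on some tree of depth at most $H$. For $H=h$, this is a complete binary tree.

Thus the optimal exponent is $\kappa=2$, with no additional lower-order factor. Ganesh and Zhang also allow slightly unequal rates and $\Delta=1/\operatorname{polylog}n$. I do not treat those extensions.

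### 1.4 Method

Call a *gene* the set of all sites that inherit their letter from one newly created site. A gene is gained once, is lost independently along edges, and never returns. This is the mechanism of the infinitely many genes model of Baumdicker, Hess and Pfaffelhuber [BHP], which builds on [HS].

Their key idea [BHP, §5.1] is that, given the tree, genes are thinned independently. A gene is shared by several vertices exactly when it is present at their common ancestor and survives on the subtree they span. In particular, two sequences at distance $d$ share about $ke^{-d}$ genes.

Here the names of the genes are hidden. We estimate shared gene content from the letters in three steps.

1. A site with $j$ sites on its left and $j'$ on its right gets the coordinate $\sqrt j+i\sqrt{j'}$. This moves approximately like planar Brownian motion. Holomorphic test functions therefore nearly keep their mean, whatever the indel rates are (§6).
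2. Near the top of a reconstructed subtree, rare large shifts are corrected by a search of polynomial size (§7).
3. Revealing genes one at a time gives enough concentration for a union bound over that search (§8).

Block statistics come from [DR]. Weighted averages over leaves are used as in [Ro, GZ], and their exponential moments without indels were studied in [PR]. Complex generating functions for deletion channels appear in [DOS, NP]. The test in §3 is related to the collision tests of [DMR].

We write $u\preceq z$ if $u$ is an ancestor of $z$ or $u=z$, and $u\wedge z$ for the most recent common ancestor. The path $[u,z]$ has $l(u,z)$ edges.

## 2. Proof of Theorem 2

The obstruction is that some sequences die out. That lengths can collapse in very deep trees was noted in [GZ].

Choose a tree shape whose top $\lfloor h/2\rfloor$ levels are complete, and in which each vertex at that depth has a balanced four-leaf clade $l$ edges below it, with $l\asymp H$. If $H\le4h$, take the complete tree. Otherwise, give each such vertex two subtrees: a caterpillar of length $\lfloor H/2\rfloor$ ending in the clade, and a balanced tree on the remaining leaves.

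The average sequence length at depth $\lfloor h/2\rfloor$ has mean $k+O(h)$ and variance $O(k)$. So with probability $1-o(1)$, at least half of these sequences have length at most $4c_0H\ln n$.

Let $q_i$ be the probability that a site has descendants after $i$ edges. Then $q_i\le q_1<1$. Also $q_i\le C/i$, by Kolmogorov's estimate for critical branching processes with finite positive variance [AN]. By Jensen's inequality, a sequence of length $N$ is empty after $l$ edges with probability at least
$$(1-q_l)^N\,\mathbb P(\nu^0=0)\prod_{i=1}^{l-1}(1-q_i)^{\mathbb E\nu^0}\ge c\,l^{-C}e^{-CN/l}.$$
The four leaves below are then empty with probability bounded away from zero.

For small $c_0$, this gives $\Omega(\sqrt n)$ conditionally independent trials with success probability at least $n^{-1/4}$. Hence the number $E$ of chosen clades with four empty leaves tends to infinity in probability.

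Label each chosen clade by one of its three pairings, uniformly and independently. Given the unlabelled evolution and the pairings of the other clades, the data do not depend on the pairings of the empty clades. The average success probability is therefore at most $\mathbb E3^{-E}=o(1)$. ∎

## 3. From correlations to the tree

A *probe* is a subtree of $T$ with its own root, defined recursively without regard to the orientation of $T$.

- A leaf is a probe.
- Let $P_1,P_2$ be probes with roots $v_1,v_2$, lying in different components of $T-v$. Suppose that every path from $v$ to $P_i$ passes through $v_i$, and that $d(v,v_i)\le\lambda_*$. Adding the paths $[v,v_i]$ gives a probe with root $v$ and children $v_1,v_2$.

The roots occurring in this recursion are the *nodes* of the probe, and $P_u$ is the subprobe at node $u$. Probes $P,P'$ with distinct roots $v,v'$ *face each other* if every path from one to the other passes through both $v$ and $v'$.

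**Proposition 3.** For every $\varepsilon>0$ there is $C_0$ such that the following holds when $n$ is large and $k\ge C_0H\ln n$. There is a statistic $F(P,P')$, computable in polynomial time from the leaf sequences and the weighted leaf-labelled trees $P,P'$, such that for each fixed pair of probes, with probability at least $1-n^{-8}$:

- **(a)** $F(P,P')\ge e^{-d(v,v')}-\varepsilon$;
- **(b)** if the probes face each other, $F(P,P')\le e^{-d(v,v')}+\varepsilon$.

In (a) the probes may overlap.

**Proof of Theorem 1.** Choose $2\varepsilon<e^{-6\lambda_*}(1-e^{-\Delta})$. Assume for now that (a) and (b) hold for all pairs examined.

*An exact test.* For $s\in\Delta\mathbb Z\cap(0,4\lambda_*]$ and nodes $u\in P$, $u'\in P'$, put $s_{uu'}=s+d(v,u)+d(v',u')$. Accept $s$ if
$$|F(P_u,P'_{u'})-e^{-s_{uu'}}|\le\varepsilon\quad\text{for all }u,u'.$$
If the probes face each other and $d(v,v')=s$, then $s$ is accepted.

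Conversely, suppose $s$ is accepted. By (a) and the choice of $\varepsilon$,
$$d(u,u')\ge s_{uu'}\quad\text{whenever }d(u,u')\le6\lambda_*.\tag{1}$$
If the probes shared a vertex, the first nodes $u,u'$ at or beyond it would satisfy $d(u,u')\le\min\{2\lambda_*,d(v,u)+d(v',u')\}$. This contradicts (1), so the probes are disjoint.

Choose a child $u$ of $v$ in a component of $T-v$ that does not contain $P'$, or take $u=v$ if $v$ is a leaf. Choose $u'$ likewise. Then $P_u$ and $P'_{u'}$ face each other, and $[u,u']$ passes through $v$ and $v'$. By (a) and (b), $s=d(v,v')$. Finally, apply (1) to each child of one root paired with the other root. It shows that neither probe starts in the direction of the other. So they face each other.

*Building probes.* Start by storing the leaves, and repeat the following rule until nothing changes.

Take stored probes $P_1,P_2,P_3$ that pairwise face each other at distances at most $4\lambda_*$. The median $z$ of their roots differs from all three roots, because degrees are at most three. Its distances to the roots are determined by their pairwise distances. If $d(z,v_1),d(z,v_2)\le\lambda_*$, join $P_1$ and $P_2$ at $z$. Store the result under the key $(x_1,x_2,x_3)$, where $x_i$ is the least leaf of $P_i$, unless this key is already used.

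A key determines the root and its two initial directions. At most $n^3+n$ probes are stored.

Call a probe *downward* if it lies below its root in $T$. Every non-root vertex acquires a downward probe. Otherwise, let $z$ be a deepest exception. Its children have downward probes $P_1,P_2$. Its sibling is either a leaf or has a child with a downward probe, and this supplies $P_3$. The rule then stores a downward probe at $z$, a contradiction.

*Recovering distances.* Form a weighted graph on the stored probes. Join all pairs accepted by the test. For each triple to which the rule applies, also join $P_1$ and $P_2$ to the probe stored under its key. Weight each edge by the known distance between the roots.

Every graph path between leaves $x,x'$ has length at least $d(x,x')$. Equality is attained by climbing through downward probes from $x$ and $x'$ to the two children of $x\wedge x'$, whose probes face each other. Shortest paths therefore give $d$.

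When all tests are correct, the list of stored probes is determined by the weighted tree. A union bound over the pairs in this fixed list gives failure probability at most $4n^6n^{-8}$. ∎

The rest of the paper proves Proposition 3.

## 4. Constants and regularity

Put $\alpha=(\ln2)/\lambda_*>2$ and $\gamma=\min\{1,(\alpha-2)\Delta\}$. Take $\eta$ small in terms of $\varepsilon$. From now on, $C$ and $c$ depend only on $A,\Delta,\lambda_*,\eta$.

Choose, in this order, large integers $\Lambda$ and $C_1$, a small $\delta>0$, and a large $C_0$. Then let $n$ be large. We write $\varepsilon_\delta$ for bounds that tend to zero with $\delta$. Set
$$L=\ln(nk),\qquad M=2^J\in[L,2L),\qquad m=C_1M,\qquad R=\Lambda m,$$
$$\ell=\lfloor(1-4\eta)k/m\rfloor,\qquad b=\lceil3k/R\rceil.$$
Since $\log_2n\le H\le n$, we have $k\ge C_0(H+L)L/12$. (Consider $k\le n^2$ and $k>n^2$ separately.) So $HL/k$, $R/\sqrt k$ and $m/b$ are as small as we wish, and $\sqrt k\le b\le\ell$.

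Let $N_u$ be the sequence length at $u$, and number positions from $0$. Give each edge an infinite i.i.d. array $(\sigma_{e,j},\nu_{e,j})_{j\ge0}$, and put
$$p_e(j)=\nu_e^0+\sum_{j'<j}\nu_{e,j'}.$$
For $u\preceq z$, let $p_{uz}$ be the composition of these maps along $[u,z]$. If the gene at position $j$ of $u$ reaches $z$, its position there is $p_{uz}(j)$. Also $p_{uz}(N_u)=N_z$.

**Lemma 4.** Along a path of $l$ edges, let $Z_0=N$, and let $Z_i$ be $\iota_i$ plus a sum of $Z_{i-1}$ independent copies of that edge's $\nu$. Here the $\iota_i\ge0$ are independent integers with $\mathbb Ee^{\iota_i/A}\le3$. Put $t=\frac12\sum_e\operatorname{Var}\nu_e$. For complex $|s|\le c/l$,
$$\mathbb Ee^{sZ_l}=e^{N\kappa(s)+\chi(s)},\qquad\frac1{\kappa(s)}=\frac1s-t+O(l|s|),\qquad\chi(s)=O(l|s|),$$
where $\kappa$ and $\chi$ are analytic and do not depend on $N$.

*Proof.* For one edge, $\kappa_e(s)=\log\mathbb Ee^{s\nu}=s+t_es^2+O(|s|^3)$, so $1/\kappa_e(s)=1/s-t_e+O(|s|)$. Compose these maps. By induction, all intermediate arguments have modulus at most $2|s|$. Each $\iota_i$ contributes $O(|s|)$ to $\chi$. ∎

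In particular, $\kappa(s)=s+O(l|s|^2)$. The process $j\mapsto p_{uz}(j)-j$ is a random walk with centred steps. For $l=l(u,z)$, Doob's inequality gives
$$\mathbb E\exp\Big(s\max_{j\le N}|p_{uz}(j)-j|\Big)\le Ce^{ClNs^2},\qquad0\le s\le c/l.\tag{2}$$
The same bound holds for the oscillation of this walk on any fixed interval of length $N$.

Define
$$D_{uz}=\max_{j\le2k}|p_{uz}(j)-j|,\qquad\omega_e=\frac1b\max_{\substack{j\le j'\le2k\\j'-j\le b}}|p_e(j')-p_e(j)-(j'-j)|.$$
The $\omega_e$ are independent. By (2),
$$\mathbb Ee^{sb\omega_e}\le Ck\,e^{Cbs^2}\qquad(0\le s\le c).\tag{3}$$

For $e=(u,u')$, let $\hat\theta_e(j)$ be the fraction of ones among $\sigma_{e,j},\dots,\sigma_{e,N_u-1}$, with $\hat\theta_e(N_u)=0$. Put
$$\Theta_{uz}(j)=\prod_{e=(u',u'')\in[u,z]}\frac{\hat\theta_e(p_{uu'}(j))}{\theta_e}.$$

**Lemma 5.** With probability at least $1-n^{-9}$, the following hold throughout $T$.

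- **(R1)** $D_{uz}\le\delta k$. In particular, $|N_u-k|\le\delta k$.
- **(R2)** $\omega_e\le\gamma/16$.
- **(R3)** $|\hat\theta_e(j)-\theta_e|\le k^{-1/4}$ whenever $N_u-j\ge\eta k/8$.
- **(R4)** Let $U$ be any union of at most $m$ intervals of sites at $y\wedge y'$. The number of its genes present at both $y$ and $y'$ differs from $|U|e^{-d(y,y')}$ by at most $\eta|U|e^{-d(y,y')}+C(m\ln k+L)$.

*Proof.* For (R1), use (2) with $s=c\delta/H$. For (R2), use (3). For (R3), use Hoeffding's inequality given $N_u$.

In (R4), independent thinning makes the count binomial with parameters $|U|$ and $e^{-d(y,y')}$. Apply Bernstein's inequality and a union bound over vertex pairs and the $e^{O(m\ln k)}$ sets $U\subset[0,2k]$. ∎

Let $\mathcal M$ record all lengths, all $\nu_e^0$, and for each edge $(u,u')$ the multiset of its first $N_u$ array entries. Given $\mathcal M$, these entries are in uniformly random order, independently across edges. If they are read from left to right, $\hat\theta_e(j)$ is the conditional probability that the next one has $\sigma=1$.

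## 5. The statistic

**Masses.** Let $P$ be a probe with root $v$. Send a unit flow from $v$, splitting it equally at each node. Let $\mu_u$ be the flow through the vertex $u$. Consecutive nodes are at distance at most $\lambda_*$, so
$$\mu_u\le e^{-\alpha d(v,u)},\qquad\mu_z/\mu_u\le2e^{-\alpha d(u,z)}\quad\text{for $z$ beyond $u$}.\tag{4}$$

Depth in a probe counts steps between nodes. The *cut nodes* are the nodes of depth $J$ and the leaves of smaller depth. There are at most $M$ of them, and each satisfies $e^{d(v,y)}\le M^{1/\alpha}$.

We omit leaves of depth greater than $3L$ from all sums over leaves. Their total mass is at most $n2^{-3L}\le e^{-L}$.

**Coordinates.** For $0\le j<N_u$, put
$$w_u(j)=\sqrt j+i\sqrt{N_u-1-j}=r_ue^{i\varphi_u(j)},\qquad r_u=\sqrt{N_u-1}.$$
Terms that refer to the nonexistent position $N_u$ are read as zero. For a cut node $y$, let $\hat r_y^{\,2}$ be the $\mu$-weighted mean of $N_x-1$ over the leaves of $P_y$.

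**Shifts.** For $1\le q\le M$, split $\{0,\dots,m-1\}$ into $\lceil q^{2/3}\rceil$ nearly equal runs. Put $l_0=\lceil\ln(1/\eta)/\Delta\rceil$. Let $\mathcal L(q)$ consist of the functions that are constant on each run, with values in $(\sqrt k/q)\mathbb Z$ of modulus at most $3l_0q\sqrt k$.

A *shift system* chooses an element of $\mathcal L(M\mu_u)$ for each node $u$ of depth at most $J$. The shift $s_y$ of a cut node is the sum of the choices on $[v,y]$. The logarithm of the number of shift systems is at most
$$C\sum_{j=0}^J2^j\,2^{2(J-j)/3}(1+J-j)\le CM.\tag{5}$$

**Blocks.** For $0\le a<m$, put $j_a=\lceil2\eta k\rceil+a\ell$ and
$$I_{y,a}=j_a+s_y(a)+[2\eta\ell,(1-2\eta)\ell].$$
Erase every block that meets another block of $y$ or is not contained in $[\eta k,(1-\eta)k]$.

**Test functions.** Let $\Phi(\varphi)$ be the Fejér kernel of order $R$ multiplied by $\cos^{2R}(\varphi/2)$, normalized to have integral one. The normalizing factor is bounded. The kernel is a nonnegative trigonometric polynomial of degree at most $2R$, and
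$$\int_{s\le|\varphi|\le\pi}\Phi\le\frac C{Rs},\qquad|\Phi(\varphi+i\tau)|\le CRe^{R|\tau|}\big(\cos^2\tfrac\varphi2+\sinh^2\tfrac\tau2\big)^R.\tag{6}$$

Let $h_{y,a}$ be $\ell^{-1/2}$ times the convolution of $\Phi$ with the indicator of the arc
$$\{\varphi\in[0,\pi/2]:\hat r_y^{\,2}\cos^2\varphi\in I_{y,a}\}.$$
For an erased block, $h_{y,a}=0$. Let $f_{y,a}$ be the Laurent polynomial with $f_{y,a}(\hat r_ye^{i\varphi})=h_{y,a}(\varphi)$.

Write $X_{u,j}$ for the letters. For a set $\mathcal K$ of cut nodes, define $Y\in\mathbb R^m$ by
$$Y_a=\sum_{y\in\mathcal K}\ \sum_{x\text{ leaf of }P_y}\mu_xe^{d(v,x)}\sum_{j<N_x}\operatorname{Re}f_{y,a}(w_x(j))\,X_{x,j}.$$
Define $Y'$ from $P'$ in the same way.

A *deletion* selects, in each of the two probes, cut nodes of total mass at most $5\eta$. Set
$$F(P,P')=\max_{\text{shift systems},\ \mathcal D_1}\ \min_{\mathcal D_2}\ \frac\ell k\langle Y,Y'\rangle,$$
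where $\mathcal D_1,\mathcal D_2$ are deletions and $Y,Y'$ use the cut nodes outside $\mathcal D_1\cup\mathcal D_2$. If a leaf length is outside $[k/2,2k]$, set $F=0$.

There are $e^{CM}=(nk)^{O(1)}$ choices, and $O(L)$ bits of precision suffice. So $F$ is computable in polynomial time.

**Reference vertices.** These are used only in the analysis. If $d(v,v')\le\ln(1/\eta)$, let $o=o'$ lie $l_0$ edges above $v\wedge v'$. Otherwise, let $o$ and $o'$ lie $l_0$ edges above $v$ and $v'$, respectively. Stop at the root of $T$ if it is reached first. In all cases $l(o,v)\le2l_0$.

A cut node $y$ is *upright* if $o\preceq y$ and $y$ is not a proper ancestor of $v$. Then $P_y$ lies below $y$ in $T$. Distinct upright nodes are incomparable.

By (4), the cut nodes not below $o$ have mass at most $\eta$. At most one cut node is a proper ancestor of $v$. So the non-upright nodes have mass at most $\eta+1/M\le2\eta$.

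## 6. Holomorphic functions of position

**Lemma 6.** In Lemma 4, let $l\le\sqrt k$ and $\eta k/8\le N\le2k$. For complex $|\xi|\le\delta$,
$$\mathbb Ee^{\xi(\sqrt{Z_l}-\sqrt N)}=e^{t\xi^2/4}\big(G(N)+O(k^{-1/4})\big),$$
where $G$ depends on $\xi$ and the path, and satisfies $|G-1|\le C\delta$ and $|G'|\le C/k$.

*Proof.* Put $\zeta=-\xi/2$. By continuity we may assume $\zeta\notin(-\infty,0]$. For $Z\ge0$,
$$e^{-2\zeta\sqrt Z}=\frac{2\zeta}{\sqrt\pi}\int e^{-\zeta^2x^2-Z/x^2}\,dx.\tag{7}$$
The contour leaves $0$ near the positive real direction, avoids $0$ afterwards, and tends to infinity with $\arg(\zeta x)\to0$. For $\zeta>0$ this is a classical integral. It extends by analytic continuation, since the integrand is even and has no residue at $0$.

*The contour.* For real $\tau$, put
$$y(\tau)=\frac{\tau+\sqrt{\tau^2+4\zeta\sqrt N}}{2\zeta},\qquad S(\tau)=-y(\tau)^{-2}.$$
Then $\zeta y-\sqrt N/y=\tau$, and consequently
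$$\zeta^2y^2+N/y^2=\tau^2+2\zeta\sqrt N,\qquad\sqrt N\,S+\zeta=\tau/y.\tag{8}$$
Let $\tau_0=c_1k^{1/4}$, with $c_1$ a small constant. We have $1/y=(\sqrt{\tau^2+4\zeta\sqrt N}-\tau)/(2\sqrt N)$. For small $\delta$, this gives $|1/y|\le2\tau_0/\sqrt N$ for all $\tau\ge-\tau_0$.

By Lemma 4, $\kappa$ has an analytic inverse on a disc $|S|\le c/\sqrt k$. For small $c_1$, all these $S(\tau)$ lie well inside the disc. Define $x(\tau)$, close to $y(\tau)$, by $\kappa(-1/x^2)=S$. Then
$$x^2=y^2-t+E(S)=y^2(1+tS-SE(S)),$$
where $E$ is analytic and $E(S)=O(\sqrt k|S|)$. Hence
$$K(S)=\frac{dx}{dy}\exp\big(\chi(-1/x^2)-\zeta^2E(S)\big)$$
is a bounded analytic function of $S$ that does not depend on $N$. It satisfies $K(0)=1$, and $|K'|\le C\sqrt k$ on a smaller disc.

In (7), use the segment from $0$ to $x(-\tau_0)$, followed by $x(\tau)$ for $\tau\ge-\tau_0$. The point $x(-\tau_0)$ is $\sqrt N/\tau_0$ up to a small relative error. On the segment, $|x|\le Ck^{1/4}$ and $\operatorname{Re}x^{-2}\ge c/\sqrt k$.

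Put $Z=Z_l$ and take expectations. By Lemma 4, the segment contributes $O(e^{-c\sqrt k})$. This is negligible relative to $|e^{t\zeta^2-2\zeta\sqrt N}|\ge e^{-C\delta\sqrt k}$. By Lemma 4 and (8), the remaining contribution is
$$\frac{e^{t\zeta^2-2\zeta\sqrt N}}{\sqrt\pi}\int_{-\tau_0}^\infty e^{-\tau^2}K(S(\tau))\Big(1+\frac\tau{\sqrt{\tau^2+4\zeta\sqrt N}}\Big)d\tau.$$

*Evaluation.* The fraction in the bracket is odd in $\tau$. Its modulus is at most $|\tau|^{1/2}\big||\tau|-a\big|^{-1/2}$, where $a=|4\zeta\sqrt N|^{1/2}$. So its absolute integral against $e^{-\tau^2/2}$ is bounded uniformly.

By (8), $|S(\tau)-S(0)|\le C|\tau|k^{-3/4}$. The integral therefore equals $\sqrt\pi K(S(0))+O(k^{-1/4})$. Take $G(N)=K(\xi/(2\sqrt N))$. ∎

Now condition on a gene surviving from $z$ to a descendant $x$. The numbers of sites on its left and right are independent chains as in Lemma 4, with the same $t$. Their immigration variables are $\nu^0$ and $\nu-1$ conditioned on $\sigma=1$.

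Apply Lemma 6 to the left count with $\xi$ and to the right count with $i\xi$. The factors containing the unknown $t$ cancel. For starting counts $j,j'\in[\eta k/8,2k]$ and $l(z,x)\le\sqrt k$, we obtain
$$\mathbb E\big[e^{\xi(w_x-w_z)}\mid\text{survival}\big]=G_1(j)G_2(j')+O(k^{-1/4}).\tag{9}$$

Call position $j$ at $u$ *central* if $\min\{j,N_u-1-j\}\ge\eta k/4$. Let $y$ be upright, and let $u$ be any vertex of $P_y$. Put $\pi_z=\mu_z/\mu_u$ and
$$\rho_u(j,\xi)=\sum_{x\succeq u}\pi_x\,\Theta_{ux}(j)\,e^{\xi(w_x(p_{ux}(j))-w_u(j))},$$
where $x$ ranges over leaves of the probe. Let $Q_u$ be the average over $|\xi|=\delta$ of $\max_{j\text{ central}}|\rho_u(j,\xi)|$. Define $Q_y^*$ in the same way from $\rho_y-1$.

**Lemma 7.** Given $N_u\in[k/2,3k/2]$, we have $\|Q_u\|_2\le C$. For $u=y$, also $\|Q_y^*\|_2\le\varepsilon_\delta$.

*Proof.* By Minkowski's inequality it suffices to fix $\xi$. For the gene $g$ at central position $j$, put
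$$W(j)=\sum_x\pi_xe^{d(u,x)}\mathbf1\{g\in x\}e^{\xi(w_x-w_u)},$$
with coordinates evaluated at the images of $j$. Let $W_l(j)$ be its conditional expectation given the arrays on the first $l$ levels below $u$. Then
$$W_l(j)=\sum_z\pi_ze^{d(u,z)}\mathbf1\{g\in z\}e^{\xi(w_z-w_u)}\Gamma_z.$$
Here $z$ ranges over probe vertices at level $l$ and probe leaves above that level. The factor $\Gamma_z$ is a deterministic function of the left and right counts at $z$. It is the sum of the expectations in (9) with weights $\mu_x/\mu_z$.

Condition on $\mathcal M$ and on the array entries used by descendants of positions less than $j$. This turns $W_l(j)$ into
$$\rho^{(l)}(j)=\sum_z\pi_z\Theta_{uz}(j)e^{\xi(w_z-w_u)}\Gamma_z.$$
After $CL\le\sqrt k$ levels, $\rho^{(l)}=\rho_u$.

We may work on the event that (R3) holds on these levels and all $D_{uz}\le\eta k/16$. Indeed, its complement has probability at most $e^{-c\sqrt k}$. By (2) and Jensen's inequality, all the sums above, and their terms, have $L^4$ norm at most $e^{CL}$. The complement therefore contributes only $e^{-c'\sqrt k}$ to the norms below.

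On this event, $|w_z-w_u|\le CD_{uz}/\sqrt k$. By (9), $|\Gamma_z|\le2$, and $\Gamma_z$ is $C/k$-Lipschitz up to an additive error $O(k^{-1/4})$.

*One position.* The contributions of different edges to $W_{l+1}-W_l$ are conditionally independent and centred. By Jensen's inequality, (2) and (4),
$$\mathbb E|\rho^{(l+1)}(j)-\rho^{(l)}(j)|^2\le C\sum_{l(u,z)=l+1}\pi_z^2e^{2d(u,z)}e^{C\delta l}+e^{-c'\sqrt k}\le Ce^{-\gamma l/2}.\tag{10}$$

*All positions.* Split the central positions into $n_l=\lceil e^{\gamma l/4}\rceil$ nearly equal intervals. Use singletons if there are fewer than $n_l$ positions. By (10), the maximum increment over one representative of each interval has $L^2$ norm at most $Ce^{-\gamma l/8}$.

Suppose the intervals are not all singletons. Then $n_l\le2k$ and $l\le C\ln k$. Let $O_z$ be the largest oscillation of $p_{uz}(j)-j$ on one interval. By (2),
$$\|O_z\|_4\le n_l^{1/4}\,C(l+1)\sqrt{k/n_l}.$$
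We have $\Theta_{uz}=1+O(lk^{-1/4})$. Using also the Lipschitz bound on $\Gamma_z$, the oscillation of $\rho^{(l)}$ on any interval is at most
$$C\sum_z\pi_ze^{C\delta D_{uz}/\sqrt k}\Big(\frac{l+1}{k^{1/4}}+\frac{1+D_{uz}/\sqrt k}{n_l}+\frac{O_z}{\sqrt k}\Big).$$
Its $L^2$ norm is at most $C(l+1)e^{C\delta l}n_l^{-1/4}$. The same holds for $\rho^{(l+1)}$. Thus, for small $\delta$,
$$\big\|\max_j|\rho^{(l+1)}(j)-\rho^{(l)}(j)|\big\|_2\le Ce^{-\gamma l/20}.$$
Summing over $l$ proves the first claim.

For $u=y$, the omitted leaves have relative mass at most $Me^{-L}=o(1)$. For fixed $l$, equations (2) and (9) give $\|\max_j|\rho^{(l)}(j)-1|\|_2\le C(l)\delta+o(1)$. Later levels add at most $Ce^{-\gamma l/20}$. Taking $l$ large and then $\delta$ small proves the second claim. ∎

## 7. Good cut nodes and good shifts

Set $Q_u=0$ if $N_u\notin[k/2,3k/2]$. Call a cut node $y$ *good* if it is upright, satisfies
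$$\sum_{e\in[o,y]}\omega_e\le\eta/4,\tag{11}$$
and satisfies
$$|\hat r_y-r_y|\le C,\qquad Q_y^*\le\varepsilon_\delta,\qquad\sum_{u\in P_y\setminus\{y\}}\frac{\mu_u^2}{\mu_y^2}e^{2d(y,u)+\gamma l(y,u)/2+2\delta|r_u-r_y|}Q_u^2\le C.\tag{12}$$
The thresholds are fixed in the next proof. Condition (12) is automatic for a leaf.

**Lemma 8.** With probability $1-O(n^{-9})$, the cut nodes that are not good have mass at most $4\eta$.

*Proof.* For an edge below $o$, let $\psi_e$ be the mass of upright nodes below it. Each step between probe nodes has boundedly many edges, so $\sum_e\psi_e^{1/2}\le C\sqrt M$ and $\sum_e\psi_e^{3/2}\le C$. By Jensen's inequality and (3),
$$\mathbb Ee^{sb\sum_e\psi_e\omega_e}\le\prod_e\big(\mathbb Ee^{sb\sqrt{\psi_e}\,\omega_e}\big)^{\sqrt{\psi_e}}\le e^{C\sqrt M\ln k+Cbs^2}.$$
Since $\sqrt M\ln k=o(b)$, we get $\sum_e\psi_e\omega_e\le\eta^2/4$ except with probability $e^{-cb}$. Then (11) fails on upright mass at most $\eta$.

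Next condition on the lengths at the upright nodes, which we may assume lie in $[k/2,3k/2]$. The events (12) are then independent.

The length increment on an edge $(u,u')$ has conditional mean $O(1)$ and variance $O(N_u+1)$. Orthogonality of the centred increments and (4) give $\mathbb E(\hat r_y^{\,2}-r_y^2)^2\le C(k+L^2)\le Ck$. By Lemma 7, (2) and (4), the sum in (12) has expectation at most $C\sum_le^{-\gamma l/2+C\delta l}\le C$.

By Markov's inequality, the thresholds can be chosen so that (12) fails with probability at most $e^{-20/\eta}$. Each non-leaf cut node has mass $1/M$. The probability that at least $\eta M$ of them fail is at most $2^Me^{-20M}$. Adding the non-upright mass completes the proof. ∎

Call a block of an upright node *accurate* if $|j_a+s_y(a)-p_{oy}(j_a)|\le\eta\ell$.

**Lemma 9.** With probability $1-O(n^{-9})$, there is a shift system for which the upright nodes with more than $\eta m$ inaccurate blocks have mass at most $\eta$.

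*Proof.* Fix an edge $e=(u,u')$ below $o$ and a power of two $q\le M$. Condition on $p_{ou}$, and suppose $p_{ou}(k)\le2k$. Approximate
$$a\mapsto p_{ou'}(j_a)-p_{ou}(j_a)$$
as follows. On each of the $r=\lceil q^{2/3}\rceil$ runs, take the first value, round it to $(\sqrt k/q)\mathbb Z$, and clip it to $[-q\sqrt k,q\sqrt k]$.

The mean absolute error satisfies
$$E_e\le\frac2r\sum_{i=1}^rO_i+\frac{\sqrt k}q+(D_{uu'}-q\sqrt k)_+,$$
where $O_i$ is the oscillation on run $i$. The $O_i$ depend on disjoint stretches of the array, of total length at most $2k$. For a small constant $c$, (2) gives
$$\mathbb Ee^{4cq\sum_iO_i/(r\sqrt k)}\le C^re^{Cq^2/r^2},\qquad\mathbb Ee^{2cq(D_{uu'}/\sqrt k-q)_+}\le1+Ce^{Cc^2q^2-2cq^2}\le C.$$
By Cauchy–Schwarz,
$$\mathbb Ee^{cqE_e/\sqrt k}\le e^{Cq^{2/3}}.\tag{13}$$
Set $E_e=0$ if $p_{ou}(k)>2k$. This does not occur under (R1).

Apply (13) to two families of edges separately.

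- On $[o,v]$, take $q_e=M$.
- On the edges below $o$ in the probe step leading to a node $u$ of depth at most $J$, take $q_e=M\mu_u$.

In each family, $\sum_eq_e^{2/3}\le CM$. Expose edges from the top down and apply Markov's inequality. This gives $\sum_e(q_e/M)E_e\le C\sqrt k$, except with probability $e^{-10M}$.

The displacement $p_{oy}(j_a)-j_a$ is the signed sum of the edge increments along the walk from $o$ to $v$ to $y$. Assign to each node the signed sum of the approximations on the step leading to it, using $[o,v]$ for the node $v$. These sums lie in the required lists. The resulting shift system satisfies
$$\sum_{y\text{ upright}}\frac{\mu_y}m\sum_a|j_a+s_y(a)-p_{oy}(j_a)|\le C\sqrt k\le\eta^3\ell.$$
Markov's inequality finishes the proof. ∎

## 8. Revealing one gene at a time

Consider the genes present at or below $o$, and regard those present at $o$ as born there. If $g$ is born at position $j$ of $u_g$, put $j_u(g)=p_{u_gu}(j)$ for all $u\succeq u_g$, whether or not $g$ reaches $u$.

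**Lemma 10.** Let $c_u(j)$ be $\mathcal M$-measurable real coefficients, with $c_u(N_u)=0$. Define
$$a_g=\sum_{u\succeq u_g}\mathbf1\{g\in u\}\,c_u(j_u(g)),$$
$$S_u(j)=\sum_{z\succeq u}e^{-d(u,z)}\Theta_{uz}(j)\,c_z(p_{uz}(j)),\qquad V_g=\sum_{u\succeq u_g}S_u(j_u(g))^2.$$
For all $\beta,s>0$,
$$\mathbb P\Big(\max_gV_g\le\beta,\ \ \sum_ga_g^2>4\sum_gV_g+2\beta s\Big)\le e^{-s}.$$

*Proof.* Condition on $\mathcal M$. Keep a counter $i_u$ at each vertex, initially zero. The genes already revealed occupy the positions $[0,i_u)$. On each edge $e=(u,u')$, exactly the entries with index below $i_u$ have been read.

The positions in $[i_{u'},p_e(i_u))$ hold newborn genes that have not yet been revealed. Call these *pending*. At $o$, all unrevealed positions are pending.

Choose a deepest vertex with a pending position, and let $g$ be its first pending gene. Nothing is pending below that vertex, so $j_u(g)=i_u$ for all $u\succeq u_g$. Hence all $S_u(j_u(g))$ are known before $g$ is revealed.

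Follow $g$ downwards, reading the next entry on each edge leaving a vertex that contains it. Increase the counters of the vertices containing $g$. This preserves the description above, and eventually reveals every gene.

We have $S_u(j)=c_u(j)+\sum_{e=(u,u')}\hat\theta_e(j)S_{u'}(p_e(j))$. With all quantities evaluated at the positions of $g$, telescoping gives
$$a_g=S_{u_g}+\sum_{e=(u,u')}\mathbf1\{g\in u\}(\sigma_e-\hat\theta_e)S_{u'}.$$
By Hoeffding's lemma, the sum is conditionally subgaussian with variance proxy $V_g/4$. Therefore
$$\mathbb E[e^{a_g^2/(2V_g)}\mid\text{past}]\le e\sqrt2\le e^2.$$
(If $V_g=0$, then $a_g=0$.) When $V_g\le\beta$, Jensen's inequality gives $\mathbb E[e^{a_g^2/(2\beta)}\mid\text{past}]\le e^{2V_g/\beta}$.

Thus the running product of $\exp((a_g^2-4V_g)/(2\beta))$ over genes with $V_g\le\beta$ is a supermartingale. Apply Markov's inequality. ∎

Let $X$ be the vector of gene letters. The *history*, meaning all the arrays and the $\nu_e^0$, is independent of these letters. Write $Y=BX$, where the matrix $B$ depends only on the history. Compare it with the ideal statistic $Y^0=B^0X$, where
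$$Y_a^0=\sum_{y\in\mathcal K}\mu_ye^{d(v,y)}\sum_{j<N_y}h_{y,a}(\varphi_y(j))X_{y,j}.$$

**Lemma 11.** With probability $1-O(n^{-9})$, for every shift system and every set $\mathcal K$ of good cut nodes, the operator norms satisfy
$$\|B^0\|\le C,\qquad\|B-B^0\|\le\varepsilon_\delta.$$

*Proof.* Fix a shift system, a set $\mathcal K$ of upright nodes, and a unit vector $\mathbf c\in\mathbb R^m$. Put $h_y=\sum_a\mathbf c_ah_{y,a}$ and $f_y=\sum_a\mathbf c_af_{y,a}$. We bound the quantities in Lemma 10 on the event that (R1)–(R3) hold and all nodes of $\mathcal K$ are good.

*Step 1: an envelope.* Define
$$\tilde f_y(\varphi)=\sum_{r=0}^R\delta^{-r}|f_y^{(r)}(\hat r_ye^{i\varphi})|.$$
The arcs of the blocks are disjoint and have length at most $C\ell/k$. So $\|h_y\|_{L^2}^2\le C/k$.

On the circle, $f_y^{(r)}$ is a trigonometric polynomial of degree at most $3R$. Its $L^2$ norm is at most $(3R/\hat r_y)^r\|h_y\|\le(\delta/2)^r\|h_y\|$.

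Split $[0,\pi/2]$ into arcs of length between $1/(2R)$ and $1/R$. A trigonometric polynomial $q$ of degree at most $3R$ satisfies
$$\sum_{\text{arcs}}\sup|q|^2\le C(R\|q\|^2+R^{-1}\|q'\|^2)\le CR\|q\|^2.$$
By Minkowski's inequality, $\sum_{\text{arcs}}\sup\tilde f_y^2\le C/b$.

At any vertex, the positions whose angles lie in one arc span at most $b$. Along an edge, a gap larger than $b$ retains at least the fraction $1-2\omega_e$ of its length. The preimage of those positions under $p_{uz}$ therefore has at most $2b\exp(4\sum_{e\in[u,z]}\omega_e)$ elements. Hence
$$\sup\tilde f_y^2\le\frac Cb,\qquad\sum_{j<N_u}\tilde f_y(\varphi_z(p_{uz}(j)))^2\le C\exp\Big(4\sum_{e\in[u,z]}\omega_e\Big).\tag{14}$$

*Step 2: transport from the leaves.* For a vertex $u$ of $P_y$, put
$$T_u(j)=\sum_{x\succeq u}\frac{\mu_x}{\mu_u}\Theta_{ux}(j)f_y(w_x(p_{ux}(j))).$$
We claim that
$$\begin{aligned}|T_u(j)|&\le e^{\delta|r_u-\hat r_y|}Q_u\,\tilde f_y(\varphi_u(j))+e^{-cR},\\|T_y(j)-h_y(\varphi_y(j))|&\le\varepsilon_\delta\,\tilde f_y(\varphi_y(j))+e^{-cR}.\end{aligned}\tag{15}$$
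Always $\Theta_{ux}\le e^{CL}$. Factors $e^{CL}$ are absorbed by $e^{-cR}$, because $C_1$ is large.

Suppose first that $j$ is not central. By (R1), its angle and the angles of its images are at distance at least $c$ from all block arcs. Also $|w_x|/\hat r_y=1+O(\delta)$. By (6), every term is at most $e^{-cR}$.

Now let $j$ be central. Expand $f_y$ to order $R$ about $\hat w=\hat r_ye^{i\varphi_u(j)}$. We have $|w_x-\hat w|\le C\delta\sqrt k$, and $|f_y|\le e^{CR}$ on the disc of radius $\hat r_y/2$ about $\hat w$. The remainder is at most $e^{CR}(C\delta)^R\le e^{-R}$.

In the resulting expansion of $T_u(j)$, the multiplier of $f_y^{(r)}(\hat w)$ is the coefficient of $\xi^r$ in
$$e^{\xi(w_u(j)-\hat w)}\rho_u(j,\xi).$$
Cauchy's estimate on $|\xi|=\delta$ gives the first inequality in (15). For the second, subtract $1$ from this function and use (12).

The errors $e^{-cR}$ contribute $o(1/b)$, even after summing over all genes and vertices. We omit them below.

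*Step 3: vertices at or above the cut.* For the row vector $\mathbf c^{\mathsf T}B^0$, the quantity in Lemma 10 is
$$S_u(j)=\sum_{y\in\mathcal K,\ y\succeq u}\mu_ye^{d(v,y)-d(u,y)}\Theta_{uy}(j)\,h_y(\varphi_y(p_{uy}(j))).$$
A term is negligible unless $p_{uy}(j)$ is central. In that case (R1) and (R3) give $\Theta_{uy}\le2$, since $l(o,y)\le CJ$.

Also $d(v,y)-d(u,y)\le d(v,u)$. By (4) and $l(o,v)\le2l_0$,
$$e^{2d(v,u)}\sum_{y\in\mathcal K,\ y\succeq u}\mu_y\le Ce^{-\gamma l(o,u)}.$$
Cauchy–Schwarz now gives
$$S_u(j)^2\le Ce^{-\gamma l(o,u)}\sum_{y\in\mathcal K,\ y\succeq u}\mu_y\,\tilde f_y(\varphi_y(p_{uy}(j)))^2.$$
A gene contributing at $u$ has one of $l(o,u)+1$ birth vertices. By (11) and (14),
$$\max_gV_g\le\frac Cb,\qquad\sum_gV_g\le C\sum_y\mu_y\sum_{l\ge0}(l+1)e^{-\gamma l}\le C.\tag{16}$$

For $\mathbf c^{\mathsf T}(B-B^0)$, replace $h_y$ by $\operatorname{Re}T_y-h_y$. By (15), the contributions of these vertices satisfy (16) with $\varepsilon_\delta$ in place of $C$.

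*Step 4: vertices below the cut.* These contribute only to $B-B^0$. For $u\in P_y\setminus\{y\}$, we have $S_u=\mu_ue^{d(v,u)}\operatorname{Re}T_u$.

There are at most $CJe^{\gamma l(y,u)/4}$ possible birth vertices. By (11) and (R2), the exponential in (14) is at most $Ce^{\gamma l(y,u)/4}$. By (12) and (15), these vertices contribute to $\sum_gV_g$ at most
$$CJ\sum_{y\in\mathcal K\text{ not a leaf}}\mu_y^2e^{2d(v,y)}\le CJM^{2/\alpha-1}=o(1).$$
In the same way, they contribute $o(1/b)$ to $\max_gV_g$.

*Step 5: the union bound.* Apply Lemma 10 with $s=3m$, and with $\beta=C/b$ or $\beta=\varepsilon_\delta/b$. Since $m\le b$, it gives $\|\mathbf c^{\mathsf T}B^0\|\le C$ and $\|\mathbf c^{\mathsf T}(B-B^0)\|\le\varepsilon_\delta$, outside an event of probability $2e^{-3m}$.

Take a union bound over a $\frac12$-net of at most $5^m$ unit vectors, the shift systems, and the sets $\mathcal K$. By (5), the failure probability is at most $e^{CM}5^me^{-3m}\le n^{-9}$. An operator norm is at most twice the maximum over the net. ∎

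## 9. Proof of Proposition 3

Condition on a history satisfying Lemmas 5, 8, 9 and 11 for both probes.

We use the Hanson–Wright inequality [RV]. If the coordinates of $X$ are independent, centred, of variance one and bounded by $A$, then for every real matrix $W$,
$$\mathbb P(|X^{\mathsf T}WX-\operatorname{tr}W|>t)\le2\exp\big(-c\min\{t^2/\|W\|_F^2,\ t/\|W\|\}\big).$$

Suppose only good nodes are retained. Then $W=B^{\mathsf T}B'$ has norm at most $C$ and rank at most $m$. For $t=\eta m/2$, the probability is at most $2e^{-cm}$. Since $C_1$ is large, we can take a union bound over all $e^{CM}$ choices.

Replacing $B,B'$ by the ideal matrices changes the trace by at most $\varepsilon_\delta m$. As $\ell/k\le1/m$, with probability $1-O(n^{-9})$ all these choices satisfy
$$\Big|\frac\ell k\langle Y,Y'\rangle-\mathcal T\Big|\le\eta,\tag{17}$$
where
$$\mathcal T=\frac1k\sum_{y\in\mathcal K,\ y'\in\mathcal K'}\mu_y\mu'_{y'}e^{d(v,y)+d(v',y')}\sum_{g\text{ at both }y,y'}\ell\sum_ah_{y,a}(g)h'_{y',a}(g).$$
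Here the test functions are evaluated at the angles of $g$.

The functions $h_{y,a}$ are nonnegative and sum to at most $\ell^{-1/2}$. So each shared gene contributes a number in $[0,1]$ to the inner sum.

The additive errors in (R4) contribute to $\mathcal T$ at most
$$CM^{2/\alpha}(m\ln k+L)/k=o(1),$$
because $M,m\le\sqrt k$ and $\alpha>2$. Below, the constants in $O(\eta)$ are absolute.

**Upper bound.** For any shifts and any $\mathcal D_1$, let $\mathcal D_2$ consist of the nodes that are not good. If the probes face each other, then
$$d(y,y')=d(v,y)+d(v,v')+d(v',y').$$
Every gene shared by $y$ and $y'$ is present at $y\wedge y'$. Apply (R4) to the whole sequence there. It gives $\mathcal T\le e^{-d(v,v')}+O(\eta)$. With (17), this proves (b).

**Lower bound.** Use the shift systems of Lemma 9. Let $\mathcal D_1$ consist of the nodes that are not good or have more than $\eta m$ inaccurate blocks. For every $\mathcal D_2$, each probe retains mass at least $1-10\eta$.

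If $d(v,v')>\ln(1/\eta)$, then (a) follows from (17) and $\mathcal T\ge0$. So assume the opposite, which means that $o=o'$.

On any part of the path from $o$ to a retained node, a gap of at most $\ell$ changes by at most $3\ell\sum_e\omega_e\le\eta\ell$, by (11). Hence accurate blocks are pairwise disjoint. By (R1), they lie in $[\eta k,(1-\eta)k]$. An inaccurate block meets at most two accurate blocks. So each retained node has at least $(1-3\eta)m$ accurate blocks that are not erased.

Fix retained nodes $y,y'$, and put $z=y\wedge y'$. At least $(1-6\eta)m$ indices $a$ have such a block at both nodes. For these indices, let $U_a$ be the set of sites of $z$ in
$$p_{oz}(j_a)+[5\eta\ell,(1-5\eta)\ell].$$
The images of $U_a$ at $y$ and $y'$ lie in block $a$, at distance at least $\eta\ell$ from its ends. The $U_a$ are therefore disjoint, and their union $U$ has size at least $(1-O(\eta))k$.

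By (12), $\hat r_y^{\,2}\cos^2\varphi_y(j)=j+O(\sqrt k)$, and the error is less than $\eta\ell/2$. So the angles of these images lie at least $c/m$ inside the block arcs. By (6), with $\Lambda$ large, both test functions for block $a$ are at least $(1-\eta)\ell^{-1/2}$ there.

Every gene of $U$ that reaches both nodes thus contributes at least $(1-\eta)^2$. Apply (R4) to $U$, and use
$$d(y,y')\le d(v,y)+d(v,v')+d(v',y').$$
This gives $\mathcal T\ge e^{-d(v,v')}-O(\eta)$ for every $\mathcal D_2$. With (17), it proves (a).

Taking $\eta$ small in terms of $\varepsilon$ completes the proof of Proposition 3, and hence of Theorem 1. ∎
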